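\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Meas}{Meas}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A nonlocal Plateau problem of arbitrary order and codimension\\ and the size of its solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

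\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
\noindent The fractional $k$-dimensional measure of a submanifold of $\R^n$ weighs the $(n-k)$-dimensional discs that meet it an odd number of times, and depends on an order $\sigma\in(0,1)$. Here the associated Plateau problem is solved for all $n$, $k$, and $\sigma$. It is shown that every Lipschitz boundary spans a minimizing chain modulo two, without the use of a container. Minimizers have compact support and satisfy uniform upper and lower density estimates away from the boundary. Their supports have Hausdorff dimension at least $k$ and strictly less than $k+1-\sigma$. The main step is to prove that the fractional measure of a cycle is comparable to a real interpolation norm between the mass and the flat norm.
\end{abstract}

\section{Introduction}

\subsection{Background}

Nonlocal minimal surfaces were introduced by Caffarelli, Roquejoffre, and Savin \cite{CRS} as the boundaries of sets $E\subseteq\R^n$ that locally minimize
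\begin{equation}\label{per}
\int_E\int_{E^c}|x-y|^{-n-\sigma}\,dxdy,\qquad 0<\sigma<1.
\end{equation}
Their theory starts from two facts, valid for every $\sigma$: minimizers exist, and they satisfy uniform density estimates. Both depend on \eqref{per} being a fractional Sobolev seminorm of $\chi_E$, which supplies a compactness theorem and an isoperimetric inequality.

Paroni, Podio-Guidugli, and Seguin \cite{PPS} expressed \eqref{per} through the segments that cross $\partial E$ an odd number of times, and so extended it to hypersurfaces with boundary. Replacing segments by discs, Seguin \cite{Seg} defined a fractional length for curves in $\R^n$, and Mihaila and Seguin \cite{MS1} treated all dimensions. Let $1\le k\le n-1$ and $m:=n-k$. Denote by $D(x,\rho,r)$ the closed $m$-dimensional disc with center $x$ and radius $r$ that is parallel to $\rho(\R^m\times\{0\})$, where $\rho\in O(n)$, and give the set of discs the measure
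\begin{equation}
d\mu:=r^{-m-\sigma}\,dx\,d\rho\,dr,
\end{equation}
with $d\rho$ the Haar probability measure. Up to a constant factor, the fractional measure of a compact $k$-dimensional submanifold $M$ of a bounded, open set $\Omega$ is
\begin{equation}\label{meas}
\Meas^k_\sigma(M,\Omega):=\int_{\{\partial D\cap\Omega\ne\emptyset\}}\lambda_M(D)\,d\mu(D),
\end{equation}
where $\lambda_M(D)\in\{0,1\}$ is the parity of the number of points in $M\cap D$. It is known that $(1-\sigma)\Meas^k_\sigma(M,\Omega)$ tends to a multiple of $\cH^k(M)$ as $\sigma\uparrow1$ \cite{MS1}. The first variation of \eqref{meas} among submanifolds with a fixed boundary was computed in \cite{Seg} for curves and by Mihaila and Seguin \cite{MS2} in general. These works do not decide whether there is a minimizer.

Other nonlocal areas have been proposed for oriented objects. Cicalese, Heilmann, Kubin, Onoue, and Ponsiglione \cite{CHKOP} studied a fractional mass for one-dimensional currents and proved a compactness theorem for it. Serra \cite{Ser} suggested a definition based on sphere-valued maps. In codimension two, Caselli, Freguglia, and Picenni \cite{CFP1,CFP2} established its $\Gamma$-convergence, coercivity, and an isoperimetric inequality. In \cite{CFP2} they name compactness as one of the foundations that a nonlocal theory in higher codimension requires. These results rest on Hilbert-space energies and do not apply to \eqref{meas}.

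\subsection{Problem and motivation}

Our goal is to prove existence and density estimates for \eqref{meas} in every codimension and for every $\sigma\in(0,1)$. Fix a compact surface $M_0$ with boundary $\Gamma$. If $A$ has the same boundary and $\Omega$ is a convex set containing both, then $\Meas^k_\sigma(A,\Omega)-\Meas^k_\sigma(M_0,\Omega)$ does not depend on $\Omega$ and equals
\begin{equation}\label{J}
\cJ(A):=\int(\lambda_A-\lambda_{M_0})\,d\mu .
\end{equation}
The Plateau problem can therefore be posed in all of $\R^n$: minimize $\cJ(A)$ subject to $\partial A=\Gamma$. We show in Theorem~\ref{thmexist} that the infimum over Lipschitz surfaces is attained by a flat chain modulo two. According to Theorem~\ref{thmdensity}, every minimizer $A$ has compact support and satisfies
\begin{equation}
c\,r^{k+1-\sigma}\le\int_{\{D\subseteq B(x,r)\}}\lambda_A\,d\mu\le C\,r^{k+1-\sigma}
\end{equation}
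for $x\in\spt A$ and $r\le c\dist(x,\spt\Gamma)$. Moreover,
\begin{equation}
k\le\dim_{\cH}\spt A\le k+1-\sigma-\varepsilon,
\end{equation}
where $c$, $C$, and $\varepsilon$ are positive and depend only on $n$ and $\sigma$. We do not prove that minimizers are smooth or rectifiable.

The obstacle is coercivity. If the parities of a cycle are known on all $m$-dimensional \emph{cubes}, the cycle can be rebuilt from them scale by scale, as in White's deformation theorem \cite{Wh}, because cubes subdivide into cubes. Round discs have no such property when $m\ge2$. Since parities take values in $\mathbb Z_2$, one also cannot pass from discs to cubes by taking real linear combinations. We instead use discs that are adapted to the cycle, obtained by growing and merging balls in the manner of Jerrard \cite{Jer} and Sandier \cite{San}. This bounds the cubes at one scale by the discs at comparable scales and the cubes at much smaller scales. The latter can be absorbed for any $\sigma>0$. The outcome is Theorem~\ref{thmequiv}: for cycles $Z$,
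\begin{equation}\label{equivintro}
\int\lambda_Z\,d\mu\quad\text{is comparable to}\quad\int_0^\infty\inf_{Z=R+\partial T}\big(t\,\bM(R)+\bM(T)\big)\,\frac{dt}{t^{1+\sigma}}
\end{equation}
whenever the second quantity is finite, where $\bM$ denotes mass. Currents with real coefficients that lie between the normal and the flat ones were studied earlier by Z\"ust \cite{Zu} and Bouafia \cite{Bou}.

The comparison between discs and cubes is carried out in Section~\ref{secparity}. Section~\ref{seccoer} contains the proof of \eqref{equivintro}, together with an isoperimetric inequality and a compactness theorem. Minimizers are constructed in Section~\ref{secexist}, and their density and dimension are estimated in Section~\ref{secdensity}. The two appendices provide the covering by balls and the cubical decomposition on which these arguments rely.

\section{Parities of discs and cubes}\label{secparity}

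This section extends the parity $\lambda$ to flat chains and compares its values on discs with those on cubes. Throughout,
\[
d:=k+1-\sigma\qquad\text{and}\qquad L:=5\sqrt n,
\]
and $c$ and $C$ denote positive constants that depend only on $n$ and $\sigma$ and may change from line to line. We write $B(x,r)$ for a closed ball, $|U|$ for Lebesgue measure, and $U^r:=\{x\ |\ \dist(x,U)\le r\}$. A dyadic number is an integer power of two. All sums over scales run over dyadic numbers.

All chains have coefficients in $\mathbb Z_2$. The volume measure of a polyhedral chain $A$ is denoted by $\|A\|$ and its total mass by $\bM(A)$. For $t>0$ set
\[
\bF_t(A):=\inf\{t\,\bM(R)+\bM(T)\ |\ A=R+\partial T,\ R\text{ and }T\text{ polyhedral}\}.
\]
Flat chains form the completion of the polyhedral chains in the flat norm $\bF_1$, and each $\bF_t$ extends to them by continuity. We use the following standard facts, for which see Fleming \cite{Fl} and White \cite{Wh}.
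\begin{itemize}
\item The boundary operator is continuous, $\bF_t(A)\le t\,\bM(A)$, and $\bF_t(\partial T)\le\bM(T)$.
\item For each $r>0$, a flat chain $A$ is a limit of polyhedral chains lying in $(\spt A)^r$. A limit of chains supported in a closed set is supported in that set. A nonzero flat $k$-chain has $\cH^k(\spt A)>0$.
\item Push-forward by an $\ell$-Lipschitz map commutes with $\partial$ and multiplies $j$-dimensional mass by at most $\ell^j$. A compactly supported cycle is the boundary of a cone supported in its convex hull, and the cone has finite mass if the cycle does.
\item In any orthonormal coordinates, finite sums of $k$-faces of dyadic cubes are dense in the flat $k$-chains.
\end{itemize}

Let $Q(x,\rho,r)$ be the $m$-dimensional cube $x+\rho([-r/2,r/2]^m\times\{0\})$, and let $D$ be either $D(0,\rho,r)$ or $Q(0,\rho,r)$. If $A$ is a polyhedral $k$-chain, then $A\cap(x+D)$ is finite for a.e.~$x$, and $\lambda_A(x+D)$ denotes the parity of its cardinality. If $T$ is a polyhedral $(k+1)$-chain, then $\lambda_{\partial T}(x+D)$ is the parity of the cardinality of $T\cap(x+\partial D)$ for a.e.~$x$. The area formula for the map $(a,z)\mapsto a-z$ thus gives
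\[
\int_{\R^n}\lambda_{R+\partial T}(x+D)\,dx\le\cH^m(D)\,\bM(R)+\cH^{m-1}(\partial D)\,\bM(T),
\]
and hence
\begin{equation}\label{L1}
\int_{\R^n}\lambda_A(x+D)\,dx\le Cr^{m-1}\bF_r(A).
\end{equation}
Given a flat $k$-chain $A$, choose polyhedral chains $A_i$ with $\sum_i\bF_1(A+A_i)<\infty$. By \eqref{L1}, the sequence $\lambda_{A_i}(x+D)$ is eventually constant for a.e.~$x$, and we define $\lambda_A(x+D)$ to be its limit. This function is measurable in $(x,\rho,r)$, is independent of the sequence up to null sets, and satisfies \eqref{L1}. For a compact $C^1$ submanifold it agrees a.e.~with the parity in \eqref{meas}, as one sees by using inscribed triangulations. Thus \eqref{meas} makes sense for all flat chains.

For a Borel set $U\subseteq\R^n$, put
\begin{align*}
b_t(A;U)&:=t^{1-m}\int_U\int_{O(n)}\lambda_A(D(x,\rho,t))\,d\rho dx,&
\cE_\delta(A;U)&:=\int_0^\delta b_t(A;U)\,\frac{dt}{t^{1+\sigma}},\\
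q_t(A;U)&:=t^{1-m}\int_U\int_{O(n)}\lambda_A(Q(x,\rho,t))\,d\rho dx,&
\cG_\delta(A;U)&:=\sum_{t\le\delta}t^{-\sigma}q_t(A;U).
\end{align*}
Each of these is a measure in $U$, and $U$ is omitted when it is $\R^n$. We also write $\cE(A):=\cE_\infty(A)=\int\lambda_A\,d\mu$. The basic properties of these quantities are collected next.

\begin{lemma}\label{lembasic}
For flat $k$-chains $A$, $A'$, $A_i$ and a flat $(k+1)$-chain $T$, the following hold:
\begin{enumerate}
\item\label{Iadd} $|\lambda_A-\lambda_{A'}|=\lambda_{A+A'}$ a.e., and $\lambda_{\sum A_i}\le\sum\lambda_{A_i}$ a.e.~if $\sum\bF_1(A_i)<\infty$,
\item\label{Ispt} $\lambda_A$ vanishes on a.e.~disc or cube that misses $\spt A$, and $\lambda_{\partial T}$ vanishes on a.e.~disc or cube whose boundary misses $\spt T$,
\item\label{Ibound} $b_t(A)+q_t(A)\le C\,\bF_t(A)$ and $q_t(A;U)\le t^{1-m}|U|$,
\item\label{Itail} $\int_{\{r\le\delta\}}\lambda_A\,d\mu\le C\delta^{1-\sigma}\bM(A)$ and $\int_{\{r>\delta\}}\lambda_{\partial T}\,d\mu\le C\delta^{-\sigma}\bM(T)$.
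\end{enumerate}
\end{lemma}

\begin{proof}
Items \ref{Iadd} and \ref{Ispt} are clear for finite sums of polyhedral chains and pass to the limit by \eqref{L1}. Item~\ref{Ibound} follows from \eqref{L1} and $\lambda_A\le1$. For Item~\ref{Itail}, integrate the bounds $b_t(A)\le Ct\,\bM(A)$ and $b_t(\partial T)\le C\,\bM(T)$.
\end{proof}

We now come to the comparison. What matters in it is that the constant in front of the first term does not depend on the ratio $r/s$.

\begin{proposition}\label{propcompare}
Let $A=R+\partial T$, where $R$ and $T$ are polyhedral chains of dimensions $k$ and $k+1$. For $0<s<r$ and any Borel set $U$, with $W:=U^{4\sqrt n\,r}$,
\begin{equation}\label{compare}
q_r(A;U)\le C\big(s\|R\|+\|T\|\big)(W)+C\Big(\frac rs\Big)^{m+1}\int_s^r b_t(A;W)\,\frac{dt}t.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\rho$. For a.e.~$m$-plane $\Pi$ parallel to $\rho(\R^m\times\{0\})$, the slice $R_\Pi:=R\cap\Pi$ is a finite set and $T_\Pi:=T\cap\Pi$ is a polyhedral one-chain. On a.e.~disc or cube in $\Pi$, the function $\lambda_A$ counts the points of $R_\Pi+\partial T_\Pi$ modulo two. Identify $\Pi$ with $\R^m$, so that the discs in $\Pi$ are balls $B(p,t)$ and the cubes are axis-parallel cubes $Q(x,r)$. Let $\nu_\Pi$ be the length measure on $T_\Pi$ plus an atom of mass $s$ at each point of $R_\Pi$.

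Tile $\Pi$ by cubes $H=Q(z,r)$, and set $H':=B(z,(\sqrt m+2)r)$. We claim that
\begin{equation}\label{tile}
\int_H\lambda_A(Q(x,r))\,dx\le Cr^{m-1}\nu_\Pi(H')+\frac{Cr^m}{s^{m+1}}\int_{H'}\int_s^r\lambda_A(B(p,t))\,dtdp.
\end{equation}
The left-hand side is at most $r^m$, so we may assume that $\nu_\Pi(H')\le r/12$. Apply Lemma~\ref{lemballs} to the set $X:=R_\Pi\cap Q(z,2r)$ and the restriction of $\nu_\Pi$ to $H'$. This yields disjoint balls $B_i=B(p_i,r_i)$ that cover $X$, each containing a point of $X$, with
\begin{equation}\label{radii}
r_i\ge s\qquad\text{and}\qquad\sum_ir_i\le6\nu_\Pi(H')\le r/2.
\end{equation}
The ball $B(p_i,r_i+s)$ has radius at most $r$ and meets $Q(z,2r)$, so it lies in $H'$. Hence the annulus $B(p_i,r_i+s)\setminus B_i$ has $\nu_\Pi$-measure at most $s/4$. In particular, it contains no point of $R_\Pi$. There are now two cases.

Suppose first that some $B_i$ contains an odd number of points of $R_\Pi$. If $|p-p_i|<s/4$ and $r_i+s/4<t<r_i+3s/4$, then $B(p,t)$ contains $B_i$ and its boundary lies in the annulus. So $B(p,t)$ also contains an odd number of points of $R_\Pi$. For fixed $p$, the values of $t$ in this range for which $\partial B(p,t)$ meets $T_\Pi$ form a set of measure at most $s/4$. For the other values, $B(p,t)$ contains an even number of points of $\partial T_\Pi$, and so $\lambda_A(B(p,t))=1$. The double integral in \eqref{tile} is therefore at least $cs^{m+1}$, which proves \eqref{tile} in this case.

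Suppose instead that every $B_i$ contains an even number of points of $R_\Pi$. Let $x\in H$ be such that $\partial Q(x,r)$ misses $T_\Pi$ and all of the $B_i$. Each $B_i$ is then contained in $Q(x,r)$ or disjoint from it, and these balls cover $R_\Pi\cap Q(x,r)$. Thus $Q(x,r)$ contains an even number of points of $R_\Pi$ and an even number of points of $\partial T_\Pi$, so that $\lambda_A(Q(x,r))=0$. The remaining $x\in H$ form a set of measure at most $Cr^{m-1}(\nu_\Pi(H')+\sum_ir_i)$. By \eqref{radii}, this again gives \eqref{tile}.

Sum \eqref{tile} over the tiles that meet $U$. The corresponding balls $H'$ lie in $W$ and have bounded overlap. Next integrate over the parallel planes $\Pi$, using the coarea inequality $\int\nu_\Pi(W)\,d\Pi\le(s\|R\|+\|T\|)(W)$, and then over $\rho$. After division by $r^{m-1}$, the last term is $Crs^{-m-1}\int_s^rt^{m-1}b_t(A;W)\,dt$. Since $t\le r$, we arrive at \eqref{compare}.
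\end{proof}

\section{Coercivity of the fractional measure}\label{seccoer}

Here we prove \eqref{equivintro} and draw from it the tools needed for the direct method. For a flat $k$-cycle $Z$, define
\[
[Z]_\sigma:=\int_0^\infty\bF_t(Z)\,\frac{dt}{t^{1+\sigma}},
\]
and let $\cZ_\sigma$ be the group of cycles for which this is finite. It contains every compactly supported cycle of finite mass, because $\bF_t(Z)$ is bounded both by $t\,\bM(Z)$ and by the mass of a cone over $Z$. Since $\bF_t$ is nondecreasing in $t$, Item~\ref{Ibound} of Lemma~\ref{lembasic} shows that
\begin{equation}\label{easy}
\cE(Z)+\cG_\infty(Z)\le C[Z]_\sigma.
\end{equation}

We will use the following decomposition, which is constructed in Lemma~\ref{lemgrid}. Given $Z\in\cZ_\sigma$ and a dyadic $\delta$, choose at random a nested family of cubical grids with dyadic meshes $t\le\delta$. Let $\cO_t$ be the set of $m$-faces $f$ of the grid of mesh $t$ with $\lambda_Z(f)=1$, and let $N_t(U)$ be the number of these whose center is in $U$. Then
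\begin{equation}\label{count}
\Ex\,N_t(U)=\tbinom nm\,t^{-k-1}q_t(Z;U),
\end{equation}
and almost surely, for every dyadic $\tau\le\delta$,
\begin{equation}\label{decomp}
Z=\sum_{f\in\cO_\tau}f^*+\partial\sum_{t<\tau}\sum_{f\in\cO_t}h(f),
\end{equation}
where the last series converges in mass. For $f\in\cO_t$, the chain $f^*$ is a $k$-cube of side $t$, and $h(f)$ is a convex $(k+1)$-dimensional polytope that is similar, with ratio $t$, to one of finitely many fixed polytopes. Both lie within distance $\sqrt n\,t$ of the center of $f$. In particular,
\begin{equation}\label{atoms}
\bM(h(f))\le Ct^{k+1}\qquad\text{and}\qquad\cE(\partial h(f))\le C[\partial h(f)]_\sigma\le Ct^d,
\end{equation}
since $\bF_s(\partial h(f))\le C\min\{st^k,t^{k+1}\}$.

The coercivity estimate is first proved in a local form, which will be needed again for the density estimates.

\begin{lemma}\label{lemlocal}
If $Z\in\cZ_\sigma$, $\delta$ is dyadic, and $U$ is a Borel set, then
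\begin{equation}\label{local}
\cG_\delta(Z;U)\le\tfrac14\,\cG_\delta(Z;U^{L\delta})+C\,\cE_\delta(Z;U^{L\delta}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda\ge2$ and $r\le\delta$ be dyadic, and set $s:=r/\Lambda$. Consider \eqref{decomp} with $\tau=s$. Apply Proposition~\ref{propcompare} with $R$ equal to the first sum and $T$ equal to a partial sum of the second. The pieces that meet $U^{4\sqrt n\,r}$ come from faces centered in $U^{L\delta}$, so the first term on the right-hand side of \eqref{compare} is at most $C\sum_{t\le s}t^{k+1}N_t(U^{L\delta})$. The other terms of \eqref{compare} are continuous in the flat norm, so we may pass from the partial sums to $Z$. Taking expectations and using \eqref{count}, we find that
\[
q_r(Z;U)\le C\sum_{t\le r/\Lambda}q_t(Z;U^{L\delta})+C\Lambda^{m+1}\int_{r/\Lambda}^rb_t(Z;U^{L\delta})\,\frac{dt}t,
\]
with $C$ independent of $\Lambda$. Multiply by $r^{-\sigma}$ and sum over $r\le\delta$. Since $\sum_{r\ge a}r^{-\sigma}\le a^{-\sigma}/(1-2^{-\sigma})$ for every $a>0$, the result is
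\[
\cG_\delta(Z;U)\le C\Lambda^{-\sigma}\cG_\delta(Z;U^{L\delta})+C\Lambda^{m+1}\cE_\delta(Z;U^{L\delta}).
\]
It remains to fix $\Lambda$ so large that $C\Lambda^{-\sigma}\le1/4$.
\end{proof}

\begin{theorem}\label{thmequiv}
For every $\sigma\in(0,1)$ and every $Z\in\cZ_\sigma$,
\begin{equation}\label{equiv}
c[Z]_\sigma\le\cE(Z)\le C[Z]_\sigma.
\end{equation}
\end{theorem}

\begin{proof}
The upper bound is part of \eqref{easy}, which also shows that $\cG_\delta(Z)$ is finite. We can thus take $U=\R^n$ in \eqref{local}, absorb the first term on the right, and let $\delta\to\infty$ to obtain
\begin{equation}\label{GE}
\cG_\infty(Z)\le C\,\cE(Z).
\end{equation}
On the other hand, \eqref{count}--\eqref{atoms} imply that $\bF_s(Z)\le C\sum_{t\le s}q_t(Z)$ for all dyadic $s$. Hence
\[
[Z]_\sigma\le C\sum_ss^{-\sigma}\bF_s(Z)\le C\sum_tt^{-\sigma}q_t(Z)=C\,\cG_\infty(Z),
\]
and the lower bound follows from \eqref{GE}.
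\end{proof}

The finiteness of $[Z]_\sigma$ was used in the absorption, and we make no claim about flat cycles outside of $\cZ_\sigma$. The next result shows that this class is the right one for our purpose: polyhedral cycles are dense in it, and sequences of bounded energy have limits in it.

\begin{proposition}\label{propcompact}
Let $e>0$, and let $Z$ and $Z_j$ be cycles in $\cZ_\sigma$ with $\cE(Z)\le e$ and $\cE(Z_j)\le e$. Then:
\begin{enumerate}
\item\label{Iiso} $Z=\partial T$ for some $T$ with $\bM(T)\le Ce^{(k+1)/d}$,
\item\label{Idense} there are polyhedral cycles $Y_i$ with $[Z+Y_i]_\sigma\to0$,
\item\label{Ilip} if $\varphi:\R^n\to\R^n$ is $\ell$-Lipschitz, then $\varphi_\#Z\in\cZ_\sigma$ and $\cE(\varphi_\#Z)\le C\ell^de$,
\item\label{Icomp} there is a $Z_\infty\in\cZ_\sigma$ such that, along a subsequence, $\lambda_{Z_j}\to\lambda_{Z_\infty}$ $\mu$-a.e. If the $Z_j$ are supported in a common bounded set, the subsequence also converges to $Z_\infty$ in the flat norm.
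\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{count} and \eqref{GE}, the expectation of $\sum_{t\le\delta}t^dN_t(\R^n)$ is at most $C_0e$, with $C_0$ independent of $\delta$. Choose $\delta$ dyadic with $C_0e<\delta^d\le2^dC_0e$. Then choose grids for which this sum is at most $C_0e$, \eqref{decomp} holds, and every face in every $\cO_t$ meets $\spt Z$. The integer $N_\delta(\R^n)$ must vanish, so
\begin{equation}\label{atomic}
Z=\partial\sum_{t<\delta}\sum_{f\in\cO_t}h(f),\qquad\sum_{t<\delta}t^dN_t(\R^n)\le C_0e.
\end{equation}
By \eqref{atoms}, for every $\tau\le\delta$ the polytopes with $t<\tau$ have total mass at most $C\tau^\sigma e$.

Item \ref{Iiso}) Take $\tau=\delta$ and note that $1+\sigma/d=(k+1)/d$.

Item \ref{Idense}) By \eqref{atoms}, the boundaries of the partial sums in \eqref{atomic} have this property.

Item \ref{Ilip}) We have $\bF_t(\varphi_\#Z)\le\ell^{k+1}\bF_{t/\ell}(Z)$, and so $[\varphi_\#Z]_\sigma\le\ell^d[Z]_\sigma$. Now use \eqref{equiv}.

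Item \ref{Icomp}) Write each $Z_j$ as in \eqref{atomic}, with the same $\delta$. At scale $t$ there are at most $C_0et^{-d}$ polytopes, and they belong to finitely many congruence classes. By a diagonal argument we may assume that, at each scale, their number is eventually constant and each of them either converges or leaves every bounded set. Let $Z_\infty$ be the boundary of the sum of the limiting polytopes. These still satisfy the bound in \eqref{atomic}, so $Z_\infty\in\cZ_\sigma$ by \eqref{atoms}.

For fixed $\tau$, the chain $Z_j+Z_\infty$ is the sum of three chains: one that tends to zero in the flat norm, one whose support leaves every bounded set, and the boundary of a chain of mass at most $C\tau^\sigma e$. As $\tau$ is arbitrary, Lemma~\ref{lembasic} shows that $b_t(Z_j+Z_\infty;U)\to0$ for all $t$ and all bounded $U$. Thus $\lambda_{Z_j}\to\lambda_{Z_\infty}$ in $L^1_{\rm loc}(\mu)$, and a further subsequence converges a.e. When the supports are uniformly bounded no polytope escapes, and the convergence holds in the flat norm.
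\end{proof}

\section{Existence of minimizers}\label{secexist}

This section sets up the Plateau problem and solves it. By a Lipschitz chain we mean the image of a polyhedral chain under a Lipschitz map. Every compact $C^1$ submanifold with boundary, orientable or not, defines one. Fix a Lipschitz $k$-chain $M_0$ with $\Gamma:=\partial M_0\ne0$, and define the admissible class
\[
\cA:=\{M_0+Z\ |\ Z\in\cZ_\sigma\}.
\]
It contains every compactly supported chain of finite mass with boundary $\Gamma$, and so it depends on $M_0$ only through $\Gamma$. The integral \eqref{J} converges absolutely for $A\in\cA$, and
\begin{equation}\label{Jcont}
|\cJ(A)-\cJ(A')|\le\cE(A+A')\le C[A+A']_\sigma.
\end{equation}
A different choice of $M_0$ changes $\cJ$ by an additive constant. We first confirm the relation between $\cJ$ and \eqref{meas}.

\begin{lemma}\label{lemOmega}
If a bounded, open, convex set $\Omega$ contains the supports of $M_0$ and $A\in\cA$, then $\Meas^k_\sigma(M_0,\Omega)$ is finite and
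\[
\Meas^k_\sigma(A,\Omega)=\Meas^k_\sigma(M_0,\Omega)+\cJ(A).
\]
\end{lemma}

\begin{proof}
The discs of radius at most one make a finite contribution to $\Meas^k_\sigma(M_0,\Omega)$ by Item~\ref{Itail} of Lemma~\ref{lembasic}. For $r>1$ and fixed $\rho$, the centers of the discs whose boundary meets $\Omega$ fill a set of measure $O(r^{m-1})$, so these discs have finite $\mu$-measure. The cycle $A+M_0$ bounds a cone supported in $\Omega$. By Item~\ref{Ispt} of the same lemma, $\lambda_A=\lambda_{M_0}$ on a.e.~disc whose boundary misses $\Omega$, and the identity follows.
\end{proof}

\begin{theorem}\label{thmexist}
For all $1\le k\le n-1$ and $\sigma\in(0,1)$, the functional $\cJ$ attains its minimum on $\cA$. This minimum equals the infimum of $\cJ$ over the Lipschitz chains with boundary $\Gamma$. Every minimizer $A$ satisfies
\begin{equation}\label{apriori}
\cE(A+M_0)\le C\,\bM(M_0)^{d/k}.
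\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal D_0$ be the set of discs on which $\lambda_{M_0}=1$. For $Z\in\cZ_\sigma$,
\begin{equation}\label{split}
\cJ(M_0+Z)=\int_{\mathcal D_0^c}\lambda_Z\,d\mu-\int_{\mathcal D_0}\lambda_Z\,d\mu=\cE(Z)-2\int_{\mathcal D_0}\lambda_Z\,d\mu.
\end{equation}
Item~\ref{Itail} of Lemma~\ref{lembasic} and Item~\ref{Iiso} of Proposition~\ref{propcompact} give, for all $\delta>0$,
\begin{equation}\label{tails}
\mu(\mathcal D_0\cap\{r\le\delta\})\le C\delta^{1-\sigma}\bM(M_0)\qquad\text{and}\qquad\int_{\{r>\delta\}}\lambda_Z\,d\mu\le C\delta^{-\sigma}\cE(Z)^{1+\sigma/d}.
\end{equation}
Take $\delta$ to be a large multiple of $\cE(Z)^{1/d}$, so that the second bound is at most $\cE(Z)/4$. Since $(1-\sigma)/d=1-k/d$, it follows that
\[
\cJ(M_0+Z)\ge\tfrac12\cE(Z)-C\,\bM(M_0)\,\cE(Z)^{1-k/d}.
\]
Thus $\cJ$ is bounded below, and \eqref{apriori} holds for every $A\in\cA$ with $\cJ(A)\le\cJ(M_0)=0$.

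Let $M_0+Z_j$ be a minimizing sequence on which $\cJ\le0$. The energies $\cE(Z_j)$ are bounded, so by Proposition~\ref{propcompact} we may assume that $\lambda_{Z_j}\to\lambda_{Z_\infty}$ a.e.~for some $Z_\infty\in\cZ_\sigma$. The integral over $\mathcal D_0^c$ in \eqref{split} is lower semicontinuous by Fatou's lemma. The integral over $\mathcal D_0$ converges. Indeed, by \eqref{tails}, dominated convergence applies on $\mathcal D_0\cap\{r\le\delta\}$, while the contribution of $\{r>\delta\}$ tends to zero uniformly in $j$ as $\delta\to\infty$. Therefore $M_0+Z_\infty$ is a minimizer. The statement about Lipschitz chains follows from \eqref{Jcont} and Item~\ref{Idense} of Proposition~\ref{propcompact}.
\end{proof}

\section{Density estimates and dimension}\label{secdensity}

We now study a minimizer $A$ of $\cJ$ away from $\Gamma$. The competitors are obtained by pushing part of $A$ onto a grid, as in the theory of quasiminimal sets of David and Semmes \cite{DS}, and the resulting inequality is exploited by Widman's hole-filling device \cite{Wi}. Set
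\[
K:=3L\qquad\text{and}\qquad\varrho(x):=\dist(x,\spt\Gamma),
\]
and abbreviate $\cG_\delta(A;B(x,r))$ and $\cE_\delta(A;B(x,r))$ by $\cG_\delta(x,r)$ and $\cE_\delta(x,r)$.

Inside any ball $B$ that is disjoint from $\spt\Gamma$, the chain $A$ agrees with a cycle. To see this, pick an interior point of $B$ that is not in $\spt M_0$, and project the part of $M_0$ in $B$ radially from this point onto $\partial B$. The result is a Lipschitz chain $M_1$ with boundary $\Gamma$ whose support misses the interior of $B$. Then
\begin{equation}\label{ZB}
Z_B:=A+M_1\in\cZ_\sigma,
\end{equation}
and $\lambda_{Z_B}=\lambda_A$ on a.e.~disc and cube in the interior of $B$. In particular, $\cG_\delta(x,r)$ is finite when $r+K\delta<\varrho(x)$.

\begin{lemma}\label{lemhole}
There are $\theta\in(1/2,1)$ and $\eta\in(0,1)$, depending only on $n$ and $\sigma$, with the following property. Set
\[
\cS_\delta(x,r):=\sum_{\eta\delta<t\le\delta}t^{-\sigma}q_t(A;B(x,r)).
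\]
If $\delta$ is dyadic and $r+2K\delta<\varrho(x)$, then
\begin{align}
\cG_\delta(x,r)&\le\tfrac14\cG_\delta(x,r+K\delta)+C\,\cE_\delta(x,r+K\delta),\label{h1}\\
\cE_\delta(x,r)&\le C\,\cG_\delta(x,r+K\delta),\label{h2}\\
\cG_\delta(x,r)&\le\theta\,\cG_\delta(x,r+K\delta)+\cS_\delta(x,r+K\delta).\label{h3}
\end{align}
\end{lemma}

\begin{proof}
Let $Z:=Z_B$ with $B=B(x,r+2K\delta)$, and let $U_i:=B(x,r+iL\delta)$ for $0\le i\le3$. The chains $A$ and $Z$ have the same parity on a.e.~disc and cube of size at most $\delta$ centered in $U_3$. Hence \eqref{h1} follows from Lemma~\ref{lemlocal}.

Decompose $Z$ as in \eqref{decomp} with $\tau=\delta$, and let $T$ be the sum of those $h(f)$ for which $f$ is centered in $U_1$. By \eqref{count} and \eqref{atoms}, $A':=A+\partial T$ belongs to $\cA$ almost surely, and so $\int(\lambda_{A'}-\lambda_A)\,d\mu\ge0$. Discs of radius at most $\delta$ centered outside of $U_2$ miss $\spt T$ and contribute nothing to this integral. Discs of radius greater than $\delta$ contribute at most $C\delta^{-\sigma}\bM(T)$. Therefore
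\begin{equation}\label{minimal}
\cE_\delta(A;U_2)\le\cE_\delta(Z+\partial T;U_2)+C\delta^{-\sigma}\bM(T).
\end{equation}
The cycle $Z+\partial T$ is the sum of the cubes $f^*$ with $f\in\cO_\delta$ and of the cycles $\partial h(f)$ with $f$ centered outside of $U_1$. Only faces centered in $U_3$ affect the discs counted on the right-hand side of \eqref{minimal}. Each $f^*$ contributes at most $C\delta^d$ by Item~\ref{Itail} of Lemma~\ref{lembasic}, and the $\partial h(f)$ are controlled by \eqref{atoms}. This leads to
\[
\cE_\delta(A;U_2)\le C\delta^dN_\delta(U_3)+C\sum_{t<\delta}t^dN_t(U_3\setminus U_1)+C\delta^{-\sigma}\sum_{t<\delta}t^{k+1}N_t(U_1).
\]
Upon taking expectations,
\begin{equation}\label{cacc}
\cE_\delta(A;U_2)\le C\,\cG_\delta(A;U_3\setminus U_1)+C\delta^{-\sigma}\sum_{t\le\delta}q_t(A;U_3),
\end{equation}
which implies \eqref{h2}.

For any $\eta\in(0,1)$, we have $\delta^{-\sigma}\sum_{t\le\delta}q_t(A;U_3)\le\eta^\sigma\cG_\delta(A;U_3)+\cS_\delta(x,r+K\delta)$. Write $g_i:=\cG_\delta(A;U_i)$. Combining \eqref{local} for $U=U_0$ with \eqref{cacc} gives
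\[
g_0\le\tfrac14g_3+C_1\big(g_3-g_0+\eta^\sigma g_3+\cS_\delta(x,r+K\delta)\big),
\]
where $C_1$ does not depend on $\eta$. Choose $\eta$ with $C_1\eta^\sigma\le1/4$ and add $C_1g_0$ to both sides. This proves \eqref{h3} with $\theta=(C_1+\frac12)/(C_1+1)$.
\end{proof}

Iterating \eqref{h3} on growing balls produces an upper bound.

\begin{lemma}\label{lemupper}
If $\delta$ is dyadic and $\delta\le r\le c\varrho(x)$, then $\cG_\delta(x,r)\le Cr^d$.
\end{lemma}

\begin{proof}
By monotonicity we may assume that $r$ is dyadic and $\delta=r$. Fix an integer $N$ with $\theta\,2^{(n-d)/N}<1$, and set
\[
\delta_j:=2^{-\lfloor j/N\rfloor}r,\qquad r_0:=r,\qquad r_{j+1}:=r_j+K\delta_j.
\]
Then $r_j\le(1+2KN)r$. If $c$ is small, Lemma~\ref{lemhole} applies at every step and the numbers $g_j:=\cG_r(x,r_j)$ are bounded. By Item~\ref{Ibound} of Lemma~\ref{lembasic}, $t^{-\sigma}q_t(A;B(x,r_{j+1}))\le Cr^nt^{d-n}$. As $d<n$, the scales $t>\eta\delta_j$ contribute at most $Cr^n\delta_j^{d-n}$ in total. So \eqref{h3}, used at scale $\delta_j$, yields
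\[
g_j\le\theta g_{j+1}+Cr^n\delta_j^{d-n}.
\]
Hence $g_0\le Cr^d\sum_j\theta^j2^{(n-d)j/N}\le Cr^d$.
\end{proof}

For the lower bound we iterate on shrinking balls. The term $\cS_\delta$ is then controlled by the fact that the $N_t$ are integers.

\begin{lemma}\label{lemlower}
There is a constant $C_2$ such that, if $x\in\spt A$ and $\delta\le c\varrho(x)$ is dyadic, then
\begin{equation}\label{lower}
\cS_\delta(x,C_2\delta)\ge c\delta^d\qquad\text{and}\qquad\cE_\delta(x,C_2\delta)\ge c\delta^d.
\end{equation}
\end{lemma}

\begin{proof}
Set $\theta':=(1+\theta)/2$. We first show that there is an $\varepsilon_0>0$ with the following property. If $\delta$ is dyadic, $r+3K\delta<\varrho(x)$, and $g:=\cG_\delta(x,r+2K\delta)\le\varepsilon_0\delta^d$, then
\begin{equation}\label{decay}
\cG_\delta(x,r)\le\theta'g,
\end{equation}
and there is a chain $T$ such that
\begin{equation}\label{clear}
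\bM(T)\le C\delta^\sigma g\qquad\text{and}\qquad\spt(A+\partial T)\cap B(x,r)=\emptyset.
\end{equation}

Let $\beta<1$ be a dyadic number to be fixed shortly. Put $\tau:=\beta\delta$ and $V:=B(x,r+2K\delta)$, and decompose $Z_B$ for $B=B(x,r+3K\delta)$. By \eqref{count}, there are grids for which \eqref{decomp} holds and $\sum_{t\le\tau}t^dN_t(V)\le\binom nmg$. If $\binom nm\varepsilon_0<\beta^d$, this forces $N_\tau(V)=0$. Let $T$ be the sum of the $h(f)$ with $t<\tau$ and $f$ centered in $V$. Then $\bM(T)\le C\tau^\sigma g$, and all of the pieces that remain in $Z_B+\partial T$ come from faces centered outside of $V$. In view of \eqref{ZB}, the support of $A+\partial T$ misses $B(x,r+(K+\sqrt n)\delta)$. This gives \eqref{clear}. It also shows that, for $t\le\delta$,
\[
q_t(A;B(x,r+K\delta))\le q_t(\partial T)\le C\tau^\sigma g.
\]
Hence $\cS_\delta(x,r+K\delta)\le C\beta^\sigma g$, with $C$ independent of $\beta$. Fix $\beta$ so that $C\beta^\sigma\le(1-\theta)/2$, and then fix $\varepsilon_0$. Now \eqref{decay} follows from \eqref{h3}.

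Next fix an integer $N$ with $(\theta')^N\le2^{-d}$, and set $C_3:=4KN+1$. We claim that, under the hypotheses of the lemma,
\begin{equation}\label{lowerG}
\cG_\delta(x,C_3\delta)>\varepsilon_0\delta^d.
\end{equation}
Suppose not. Let $\delta_j:=2^{-\lfloor j/N\rfloor}\delta$, $r_0:=C_3\delta$, and $r_{j+1}:=r_j-2K\delta_j$, so that $r_j\ge\delta$ for all $j$. Induction using \eqref{decay} shows that
\[
\cG_{\delta_j}(x,r_j)\le(\theta')^j\varepsilon_0\delta^d\le\varepsilon_0\delta_j^d.
\]
By \eqref{clear}, there are chains $T_j$ with $\bM(T_j)\to0$ such that the support of $A+\partial T_j$ misses $B(x,\delta)$. Since $A+\partial T_j\to A$, this contradicts $x\in\spt A$.

Finally, apply \eqref{h3} to the left-hand side of \eqref{lowerG} a total of $J$ times, and then use Lemma~\ref{lemupper}:
\[
\varepsilon_0\delta^d<C\theta^J(C_3+JK)^d\delta^d+(1-\theta)^{-1}\cS_\delta(x,(C_3+JK)\delta).
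\]
Fix $J$ so large that the first term is at most $\varepsilon_0\delta^d/2$. Set $C_2:=C_3+JK$, and take $c$ small enough for all of these steps to be allowed. This proves the first inequality in \eqref{lower}. Using \eqref{h1} in place of \eqref{h3} proves the second.
\end{proof}

\begin{theorem}\label{thmdensity}
There are positive constants $c$, $C$, and $\varepsilon$, depending only on $n$ and $\sigma$, such that the following hold for every minimizer $A$ of $\cJ$ on $\cA$, every $x\in\spt A$, and every $0<r\le c\dist(x,\spt\Gamma)$:
\begin{enumerate}
\item\label{Idens} $\displaystyle cr^{k+1-\sigma}\le\int_{\{D\subseteq B(x,r)\}}\lambda_A\,d\mu\le Cr^{k+1-\sigma}$,
\item\label{IHk} $\cH^k(\spt A\cap B(x,r))\ge cr^k$,
\item\label{Icover} for $0<\delta\le r$, the set $\spt A\cap B(x,r)$ can be covered by at most $C(r/\delta)^{k+1-\sigma-\varepsilon}$ balls of radius $\delta$.
\end{enumerate}
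Moreover, $\spt A$ is a compact set lying within distance $C\,\bM(M_0)^{1/k}$ of $\spt M_0$, and its Hausdorff dimension belongs to $[k,k+1-\sigma-\varepsilon]$.
\end{theorem}

\begin{proof}
For the first two items, choose $\delta$ dyadic with $(C_2+\sqrt n)\delta\le r<2(C_2+\sqrt n)\delta$. Discs and cubes of size at most $\delta$ centered in $B(x,C_2\delta)$ are then contained in $B(x,r)$.

Item \ref{Idens}) The lower bound follows from \eqref{lower}. If $s\in[r,2r)$ is dyadic, the integral is at most $\cE_s(x,r)$. This is at most $Cr^d$ by \eqref{h2} and Lemma~\ref{lemupper}.

Item \ref{IHk}) By \eqref{lower}, there is a $t\in(\eta\delta,\delta]$ with $q_t(A;B(x,C_2\delta))\ge c\delta^{k+1}$. Thus, for some $\rho$, the points $y\in B(x,C_2\delta)$ for which $Q(y,\rho,t)$ meets $\spt A$ form a set of measure at least $c\delta^n$. Project this set orthogonally onto the $k$-plane normal to these cubes. The fibers have measure at most $C\delta^m$, so the image has measure at least $c\delta^k$. The image is contained in the projection of $\spt A\cap B(x,r)$, and the claim follows.

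Item \ref{Icover}) We may take $r$ and $\delta$ to be dyadic. Let $\cN(\delta)$ be the largest number of points in $\spt A\cap B(x,r)$ whose mutual distances exceed $\delta$. The balls of radius $C_2\delta$ around such points have bounded overlap, so \eqref{lower} gives $\delta^d\cN(\delta)\le C\cS_\delta(x,(1+C_2)r)$. Each scale $t$ occurs in a bounded number of the sums $\cS_\delta$. By Lemma~\ref{lemupper},
\begin{equation}\label{packing}
\sum_{\delta\le r}\delta^d\cN(\delta)\le C\,\cG_r(x,(1+C_2)r)\le Cr^d.
\end{equation}
Now cover $\spt A\cap B(x,r)$ by $\cN(\delta)$ balls of radius $\delta$ centered in this set. After decreasing $c$, we can apply \eqref{packing} in each of these balls and add the results. This gives, for some $C_4>1$,
\[
\cT(\delta):=\sum_{t\le\delta}t^d\cN(t)\le C_4\delta^d\cN(\delta)=C_4\big(\cT(\delta)-\cT(\delta/2)\big).
\]
Hence $\cT(\delta/2)\le2^{-\varepsilon}\cT(\delta)$, where $2^{-\varepsilon}:=1-1/C_4$. Together with \eqref{packing}, this shows that $\delta^d\cN(\delta)\le\cT(\delta)\le C(\delta/r)^\varepsilon r^d$, as required.

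To bound the support, let $x\in\spt A$ have distance $R>0$ from $\spt M_0$, which contains $\spt\Gamma$. On a.e.~disc in $B(x,cR)$ we have $\lambda_A=\lambda_{A+M_0}$. Item~\ref{Idens} and \eqref{apriori} then give
\[
cR^d\le\cE(A+M_0)\le C\,\bM(M_0)^{d/k},
\]
so that $R\le C\,\bM(M_0)^{1/k}$. The dimension of $\spt A$ is at least $k$ because $A\ne0$. The upper bound on the dimension follows from Item~\ref{Icover}, since $\spt\Gamma$ has finite $\cH^{k-1}$-measure.
\end{proof}

We close by returning to the functional \eqref{meas}. Let $\Omega$ be any bounded, open, convex set that contains the closed neighborhood of $\spt M_0$ of radius $C\,\bM(M_0)^{1/k}$. By Theorem~\ref{thmdensity}, a minimizer $A$ of $\cJ$ stays away from $\partial\Omega$. By Lemma~\ref{lemOmega}, it minimizes $\Meas^k_\sigma(\cdot,\Omega)$ among the chains in $\cA$ that are supported in $\Omega$, and these include all compact $C^1$ submanifolds of $\Omega$ with boundary $\Gamma$. A single chain therefore solves the Plateau problem for all such $\Omega$ at once.

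\section{Appendix I: a covering by balls}

The following lemma was used in Proposition~\ref{propcompare}. The growth and merging of balls is borrowed from Jerrard \cite{Jer} and Sandier \cite{San}. Here the process is stopped as soon as each ball is surrounded by an annulus of small measure.

\begin{lemma}\label{lemballs}
Let $X\subseteq\R^m$ be finite, let $\nu$ be a finite Borel measure on $\R^m$, and let $s>0$. There are finitely many disjoint closed balls $B(p_i,r_i)$ that cover $X$, each containing a point of $X$, such that
\[
r_i\ge s,\qquad\nu\big(B(p_i,r_i+s)\setminus B(p_i,r_i)\big)\le\frac s4,\qquad\sum_ir_i\le2s\,\cH^0(X)+4\nu(\R^m).
\]
\end{lemma}

\begin{proof}
To a finite family of closed balls assign the number
\[
\Phi:=\sum_i(r_i+s)-4\nu\Big(\bigcup_iB(p_i,r_i)\Big).
\]
Two intersecting balls are contained in a ball whose radius is the sum of theirs. Replacing them by this ball, which we call a merger, lowers $\Phi$ by at least $s$.

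Start with the balls of radius $s$ centered at the points of $X$, and merge until the family is disjoint. At this stage $\Phi\le2s\,\cH^0(X)$. If one of the balls violates the bound on its annulus, increase its radius by $s$, and again merge until the family is disjoint. Such a round does not increase $\Phi$. Indeed, the first sum grows by $s$, but then either a merger takes place, or the annulus was disjoint from the other balls and the measure of the union grows by more than $s/4$. Thus $\sum_ir_i\le2s\,\cH^0(X)+4\nu(\R^m)$ after every round. Each round adds $s$ to $\sum_ir_i$, so the process stops, and the final family has the stated properties.
\end{proof}

\section{Appendix II: a cubical decomposition}

White \cite{Wh} deformed an arbitrary flat chain onto a randomly translated grid by recording its intersections with the faces of the dual grid. Here that operation is applied at all dyadic scales at once in order to obtain \eqref{count} and \eqref{decomp}.

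Fix a dyadic $\delta$. Choose $\rho\in O(n)$ and $y\in[0,\delta)^n$ independently and uniformly. For dyadic $t\le\delta$, the grid of mesh $t$ consists of the cubes $\rho(y+tz+[0,t]^n)$ with $z\in\mathbb Z^n$. If $f$ is an $(n-j)$-face of this grid, let $f^*$ be the $j$-cube of side $t$ that has the same center as $f$ and spans the complementary coordinate directions. These cubes form the dual grid.

\begin{lemma}\label{lemgrid}
To each $m$-face $f$ of the grid of mesh $t<\delta$ one can associate a convex $(k+1)$-dimensional polytope $h(f)$ so that \eqref{count} and \eqref{decomp} hold for every $Z\in\cZ_\sigma$. The polytope $h(f)$ lies within distance $\sqrt n\,t$ of the center of $f$ and is similar, with ratio $t$, to one of finitely many polytopes that depend only on $n$.
\end{lemma}

\begin{proof}
The centers of the $m$-faces parallel to a given coordinate plane form a uniformly translated lattice of density $t^{-n}$. There are $\binom nm$ such planes, so \eqref{count} follows from the invariance of the Haar measure.

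The definition of $\lambda$ in Section~\ref{secparity} applies to chains of any dimension $j$, with cubes of dimension $n-j$. For a flat $j$-chain $A$, set
\[
P_tA:=\sum_f\lambda_A(f)\,f^*,
\]
where $f$ runs over the $(n-j)$-faces of the grid of mesh $t$. For each $\rho$, the average over $y$ of the number of nonzero terms is at most $Ct^{-j-1}\bF_t(A)$, by \eqref{L1}. So the sum is finite almost surely, and the average of $\bM(P_tA)$ is at most $C\,\bM(A)$. Also, if $\sum_i\bF_1(A+A_i)<\infty$, then almost surely $P_tA_i=P_tA$ for all large $i$. Identities for $P_t$ may therefore be checked on polyhedral chains in general position.

If $T$ is polyhedral, the coefficient of $f^*$ in $\partial P_tT$ is the sum of $\lambda_T(g)$ over the facets $g$ of $f$. This is the parity of the cardinality of $T\cap\partial f$, which is $\lambda_{\partial T}(f)$. Hence $\partial P_t=P_t\partial$. It follows that $P_tZ$ is a cycle, and that the average of $\bF_1(P_tA)$ over $y$ is at most $C\,\bF_1(A)$ for every flat $k$-chain $A$.

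Next we check that
\begin{equation}\label{conv}
\lim_{t\downarrow0}\Ex\,\bF_1(Z+P_tZ)=0.
\end{equation}
Fix $\rho$. If $A$ is a $k$-face of a dyadic cube in the coordinates given by $\rho$, then for small $t$ the chain $P_tA$ is a translate of $A$ by a vector of length at most $\sqrt n\,t$. So $P_tA\to A$ uniformly in $y$. Finite sums of such faces are dense, and the bound just obtained shows that the average of $\bF_1(Z+P_tZ)$ over $y$ tends to zero. Dominated convergence in $\rho$ gives \eqref{conv}.

It remains to compare consecutive scales. In each grid coordinate, consider the map of $\R$ that sends the midpoint of every grid interval of length $t$ to the midpoint of the grid interval of length $2t$ containing it, and is affine between consecutive midpoints. Let $\pi$ be the product of these $n$ maps. It moves each coordinate by at most $t/2$. Let $f$ be an $m$-face of mesh $t$. If $f$ is contained in an $m$-face $g$ of mesh $2t$, then $\pi$ maps $f^*$ affinely onto $g^*$. Otherwise $\pi$ collapses at least one direction of $f^*$. Since $\lambda_Z(g)=\sum_{f\subseteq g}\lambda_Z(f)$ modulo two, we conclude that
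\[
\pi_\#P_tZ=P_{2t}Z.
\]

Define $h(f)$ to be the convex hull of $f^*\cup\pi(f^*)$. On $f^*$, the map $\pi$ shifts each of the $m$ normal coordinates by $\pm t/2$, and it either doubles or collapses each tangential direction. So $h(f)$ has the stated location and shape, and the segments from $x\in f^*$ to $\pi(x)$ sweep out its interior exactly once. As $P_tZ$ is a cycle, the homotopy formula reads
\[
P_tZ+P_{2t}Z=\partial\sum_{f\in\cO_t}h(f).
\]
Add these identities over $t'\le t<\tau$. By \eqref{easy} and \eqref{count}, the sum $\sum_{t\le\delta}t^{k+1}N_t(\R^n)$ has finite expectation, so almost surely the series of polytopes converges in mass. By \eqref{conv}, $P_{t'}Z\to Z$ almost surely along a sequence $t'\downarrow0$. Passing to the limit along this sequence yields \eqref{decomp}.
\end{proof}

\end{document}
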